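\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\HH}{\mathcal H}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf Normalized non-redundant vector tomographic portraits\\[1mm]
with prescribed spectra for arbitrary spin}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
For every spin $s$ we determine the possible spectra of the $(2s+1)^2$ components of a normalized non-redundant dequantizer. This solves the inverse eigenvalue problem for minimal informationally complete measurements. Such a dequantizer exists if and only if no component is maximally mixed and the Horn--Klyachko inequalities hold strictly. The main step is to show that almost every irreducible normalized family with fixed non-uniform spectra is in general linear position. The quadrilateral condition known for spin $1/2$ is extended to two sharp polygon inequalities. In particular, any $(2s+1)^2$ singular density matrices can be rotated unitarily into a normalized non-redundant dequantizer.
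\end{abstract}

\section{Introduction}

The tomographic approach replaces the density matrix $\rho$ of a spin $s$ by a list of probabilities \cite{DM,AW}. Put $d=2s+1\ge2$. A vector tomographic portrait of $\rho$ has the components
\begin{equation}\label{w}
w_j=\Tr(\rho\,U_j),\qquad j=1,\dots,n,
\end{equation}
where the $d\times d$ density matrices $U_1,\dots,U_n$ form the \emph{dequantizer}. The dequantizer is \emph{non-redundant} if $n=d^2$ and its components are linearly independent. Exactly in this case there is a \emph{quantizer} $D_1,\dots,D_n$ with
\begin{equation}\label{dual}
\Tr(U_jD_k)=\delta_{jk},\qquad \rho=\sum_j w_jD_j .
\end{equation}
Fix weights $\eta_j>0$ with $\sum_j\eta_j=d$. The dequantizer is \emph{normalized} if
\begin{equation}\label{norm}
\sum_j\eta_jU_j=E,
\end{equation}
where $E$ is the unit matrix. For $n=d^2$ and equal weights this means $\sum_jw_j=d$. In the language of measurements, the matrices $\eta_jU_j$ of a normalized non-redundant dequantizer form a minimal informationally complete positive-operator-valued measure (MIC).

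Korennoy \cite{Kor} described all such dequantizers with equal weights for spin $1/2$. Their Bloch vectors are the sides of a closed non-planar quadrilateral. A Bloch length fixes a spectrum, so this description also tells which four spectra can occur. For $d=2^N$ he obtained examples by tensor products, and he noted that general spin presents a nontrivial problem.

Examples are in fact known in every dimension. One can normalize any basis of positive matrices by a congruence \cite{CFS,Wei}, which preserves independence but changes the spectra. In the covariant constructions \cite{DPS,ZW} all components have the same spectrum, and in the symmetric ones \cite{App,KG} they have the same purity. A proof that symmetric pure-state dequantizers exist for all $d$ was announced recently; see \cite{RW,AFK} and the account in \cite{LO}. General properties of MICs are developed in \cite{DFS}, and a class of them is classified geometrically in \cite{BSS}. These works do not decide which lists of spectra occur.

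Without the requirement of independence, (\ref{norm}) is Horn's problem on the eigenvalues of sums of Hermitian matrices, solved in \cite{Kly,KT}; see the survey \cite{Ful}. Needham and Shonkwiler \cite{NS} proved that the corresponding spaces of solutions are connected. For pure states, generic independence without normalization was proved in \cite{CPT}, and normalization can be imposed afterwards by a linear change of the state vectors \cite{Bar,For}. That argument does not extend to mixed states with fixed spectra, because the change of variables that preserves the spectra need not preserve linear independence.

Our aim is to find all spectra of normalized non-redundant dequantizers, for every spin and all weights. We show that non-redundancy has only two obstructions: a maximally mixed component, and a common invariant subspace forced by the spectra.

Section \ref{s2} states the criterion and treats invariant subspaces by known methods. Section \ref{s3} contains the main new argument, which proves linear independence and so the existence of the quantizer. In Section \ref{s4} we derive the polygon inequalities and give examples. Section \ref{s5} extends the result to any number of components and to compact simple Lie algebras, and Section \ref{s6} is a summary.

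\section{Normalized dequantizers with prescribed spectra}\label{s2}

Let $\HH$ be the real space of Hermitian $d\times d$ matrices with the scalar product $\Tr(XY)$, and let $\HH_0$ be its traceless part. We prescribe spectra
\[
\lambda_j=(\lambda_{j1}\ge\dots\ge\lambda_{jd}\ge0),\qquad\sum_i\lambda_{ji}=1,\qquad j=1,\dots,n,
\]
and call $\lambda_j$ \emph{uniform} if all its entries are $1/d$. A family of matrices is \emph{irreducible} if it has no common invariant subspace other than $0$ and $\mathbb C^d$.

We recall the index sets of Horn's problem \cite{Ful}. Let $1\le r\le d-1$, let $I=\{i_1<\dots<i_r\}\subset\{1,\dots,d\}$, and put $p_k(I)=|I\cap\{1,\dots,k\}|$. For a complete flag $F=(F_1\subset\dots\subset F_d)$ in $\mathbb C^d$, the Schubert variety $\Omega_I(F)$ consists of the $r$-dimensional subspaces $S$ with $\dim(S\cap F_k)\ge p_k(I)$ for all $k$. Its codimension in the Grassmannian is
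\[
\mathrm{cd}(I)=\sum_{a=1}^r(d-r+a-i_a).
\]
A tuple $\mathbf I=(I_1,\dots,I_n)$ of $r$-element sets is \emph{admissible} if $\bigcap_j\Omega_{I_j}(F^j)\neq\emptyset$ for all flags $F^1,\dots,F^n$. Equivalently, the product of the Schubert classes is nonzero, which the Littlewood--Richardson rule decides.

\head{Theorem 1.} {\it Let $n=d^2$. A normalized non-redundant dequantizer with weights $\eta_j$ and spectra $\lambda_j$ exists if and only if no $\lambda_j$ is uniform and
\begin{equation}\label{horn}
\sum_{j=1}^n\eta_j\sum_{i\in I_j}\lambda_{ji}<r
\qquad\text{for all }1\le r\le d-1\text{ and all admissible }\mathbf I .
\end{equation}
In this case almost every irreducible normalized dequantizer with these weights and spectra is non-redundant.}

\medskip
The proof is completed in Section \ref{s3}. In the rest of this section $n$ is arbitrary.

We need two facts about admissibility. The tuples of flags with $\bigcap_j\Omega_{I_j}(F^j)\ne\emptyset$ are the image of a projective incidence variety, whose dimension exceeds that of the space of tuples of flags by $r(d-r)-\sum_j\mathrm{cd}(I_j)$. First, therefore,
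\begin{equation}\label{codim}
\sum_j\mathrm{cd}(I_j)\le r(d-r)\qquad\text{for admissible }\mathbf I .
\end{equation}
Second, for inadmissible $\mathbf I$ this image is a proper closed subvariety. Call a tuple of flags \emph{generic} if it avoids these finitely many subvarieties. For a subspace $S$, define $\mathbf I(S)$ by $p_k(I_j)=\dim(S\cap F^j_k)$. For generic flags, $\mathbf I(S)$ is admissible whenever $0<\dim S<d$.

Put $m_{jk}=\eta_j(\lambda_{jk}-\lambda_{j,k+1})\ge0$ for $1\le k\le d-1$, and let $P(S)$ be the orthogonal projector onto $S$. The Hermitian matrices with spectrum $\eta_j\lambda_j$ are exactly those of the form
\begin{equation}\label{AF}
A_j(F)=\eta_j\lambda_{jd}E+\sum_k m_{jk}P(F_k).
\end{equation}
Summation by parts gives
\begin{equation}\label{Delta}
\Delta(\mathbf I):=r-\sum_j\eta_j\sum_{i\in I_j}\lambda_{ji}
=\sum_{j,k}m_{jk}\Big(\frac{kr}d-p_k(I_j)\Big).
\end{equation}
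Similarly, if $\sum_jA_j(F^j)=E$ and $\dim S=r$, taking the trace against $P(S)$ gives
\begin{equation}\label{bal}
\sum_{j,k}m_{jk}\Big(\frac{kr}d-\Tr\big(P(S)P(F^j_k)\big)\Big)=0 .
\end{equation}

The next lemma is the strict form of Klyachko's theorem \cite{Kly}. It is not new. We include a proof, by the method of Kempf and Ness \cite{KN}, because it allows repeated eigenvalues and constructs the dequantizer.

\head{Lemma.} {\it An irreducible normalized dequantizer with weights $\eta_j$ and spectra $\lambda_j$ exists if and only if (\ref{horn}) holds.}

\head{Proof.} Suppose that the matrices $A_j(F^j)$ are irreducible and sum to $E$. For admissible $\mathbf I$, choose $S\in\bigcap_j\Omega_{I_j}(F^j)$. Subtracting the projector onto $S\cap F^j_k$ from both projectors shows that
\[
\Tr\big(P(S)P(F^j_k)\big)\ge\dim(S\cap F^j_k)\ge p_k(I_j),
\]
and that the first inequality is an equality exactly when the projectors commute. By (\ref{Delta}) and (\ref{bal}), $\Delta(\mathbf I)\ge0$. If $\Delta(\mathbf I)=0$, then $P(S)$ commutes with every $A_j(F^j)$, which is excluded.

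Conversely, assume (\ref{horn}) and take generic flags. Let $f_{jk}$ be the exterior product of a basis of $F^j_k$, and put
\begin{equation}\label{Phi}
\Phi(g)=\sum_{j,k}m_{jk}\log\|gf_{jk}\|,\qquad g\in SL(d,\mathbb C).
\end{equation}
By the polar decomposition, to minimize $\Phi$ it is enough to consider $g=e^X$ with $X\in\HH_0$. The function $t\mapsto\Phi(e^{tX})$ is convex, since each $\|e^{tX}f_{jk}\|^2$ is a positive combination of exponentials.

Let $y_1\le\dots\le y_d$ be the eigenvalues of $X\neq0$, and let $S_r$ be spanned by the first $r$ vectors of a corresponding orthonormal eigenbasis. Write a basis of $F^j_k$ in echelon form in this eigenbasis. One sees that $t^{-1}\log\|e^{tX}f_{jk}\|$ tends, as $t\to+\infty$, to the sum of the $y_i$ over the indices where $\dim(F^j_k\cap S_i)$ jumps. Summing by parts and using $\Tr X=0$, we find
\[
\lim_{t\to+\infty}\frac{\Phi(e^{tX})}t=\sum_{r=1}^{d-1}(y_{r+1}-y_r)\,\Delta(\mathbf I(S_r))>0 .
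\]
So for each unit vector $X$ there is $t_X>0$ with $\Phi(e^{t_XX})>\Phi(E)$. This inequality persists for nearby $X$ by continuity, and for larger $t$ by convexity. By compactness of the unit sphere, the set $\{X:\Phi(e^X)\le\Phi(E)\}$ is bounded. Hence $\Phi$ attains its minimum at some $g$.

Differentiating $\Phi(e^{tX}g)$ at $t=0$ gives $\sum_{j,k}m_{jk}\Tr\big(XP(gF^j_k)\big)=0$ for all $X\in\HH_0$. Thus $\sum_jA_j(gF^j)$ is scalar. Its trace is $d$, so the matrices
\begin{equation}\label{constr}
U_j=\eta_j^{-1}A_j(gF^j)
\end{equation}
satisfy (\ref{norm}). If $S$ were a nontrivial common invariant subspace, $P(S)$ would commute with every $P(gF^j_k)$ for which $m_{jk}>0$. Then (\ref{bal}) would give $\Delta(\mathbf I(g^{-1}S))=0$, contrary to (\ref{horn}). \qed

\section{Existence of the quantizer}\label{s3}

Write $X\times Y=i(XY-YX)$. With this product $\HH$ is a Lie algebra, $\HH_0\cong\mathfrak{su}(d)$ is simple, and
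\begin{equation}\label{inv}
\Tr\big((A\times X)Y\big)=-\Tr\big(X(A\times Y)\big).
\end{equation}
Let $O_j$ be the unitary orbit of matrices with spectrum $\eta_j\lambda_j$. Its tangent space at $A_j$ is $A_j\times\HH$, and the orthogonal complement of this space is the commutant of $A_j$.

Let $M$ be the set of irreducible tuples $A\in O_1\times\dots\times O_n$ with $\sum_jA_j=E$. At an irreducible tuple the common commutant is $\mathbb RE$, so $\sum_jA_j\times\HH=\HH_0$. Hence $M$, if nonempty, is a smooth semialgebraic manifold, with
\begin{equation}\label{tan}
\dim M=\sum_j\dim O_j-(d^2-1),\qquad
T_AM=\Big\{(x_j):\ x_j\in A_j\times\HH,\ \sum_jx_j=0\Big\}.
\end{equation}
``Almost every'' in Theorem 1 refers to the volume on $M$.

\head{Theorem 2.} {\it Let $n$ be arbitrary, and suppose that no $\lambda_j$ is uniform and $M\ne\emptyset$. Outside a closed semialgebraic subset $N\subset M$ of smaller dimension, any $\min(n,d^2)$ of the matrices $A_1,\dots,A_n$ are linearly independent.}

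\medskip
The idea is that a linear relation which survives all deformations produces an ideal of $\mathfrak{su}(d)$. The simplest deformations used below are infinitesimal bendings of a polygon, familiar from \cite{KM}.

\head{Proof.} Fix $J\subset\{1,\dots,n\}$ with $|J|\le d^2$. The set where $(A_j)_{j\in J}$ is dependent is closed and semialgebraic, so it is enough to show that it has empty interior in $M$. Suppose that it contains a nonempty open set $W$.

\emph{Step 1: a smooth relation.} Shrink $W$ so that the rank of $(A_j)_{j\in J}$ is constant on it. After shrinking again, there is a smooth nowhere zero map $c:W\to\mathbb R^n$ such that
\begin{equation}\label{rel}
\sum_jc_j(A)A_j=0,\qquad c_j=0\ \text{ for }j\notin J .
\end{equation}
Shrinking finitely many more times, we may assume that each function $c_j$ and each difference $c_j-c_k$ either vanishes identically on $W$ or vanishes nowhere on it. This partitions $\{1,\dots,n\}$ into blocks $J_1,\dots,J_b$ of equal coefficients, and the partition is the same throughout $W$. All $A_j$ have positive trace, so $c$ has entries of both signs and $b\ge2$.

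Now fix $A\in W$. Let $\gamma_1,\dots,\gamma_b$ be the distinct values of $c(A)$ on the blocks, and put
\[
C_\alpha=\sum_{j\in J_\alpha}A_j,\qquad
T_\alpha=\sum_{j\in J_\alpha}A_j\times\HH,\qquad
K=\HH_0\cap\mathrm{span}\{C_\alpha:\gamma_\alpha\ne0\}.
\]
Note that $K\subset\mathrm{span}\{A_j:j\in J\}$. We shall prove that $K=\HH_0$.

\emph{Step 2: differentiating the relation.} We claim that
\begin{equation}\label{key}
z_\alpha\in T_\alpha,\quad\sum_\alpha z_\alpha=0
\qquad\Longrightarrow\qquad\sum_\alpha\gamma_\alpha z_\alpha\in K .
\end{equation}
Write $z_\alpha=\sum_{j\in J_\alpha}x_j$ with $x_j\in A_j\times\HH$. By (\ref{tan}), $(x_j)$ is tangent to $M$. Differentiating (\ref{rel}) along it gives
\[
\sum_\alpha\gamma_\alpha z_\alpha=-\sum_j\dot c_jA_j .
\]
The derivatives $\dot c_j$ are constant on each block, and they vanish on a block with $\gamma_\alpha=0$. The left side is traceless, and (\ref{key}) follows. Taking only two nonzero terms, $z_\alpha=-z_\beta$, we obtain
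\begin{equation}\label{cap}
T_\alpha\cap T_\beta\subset K\qquad(\alpha\ne\beta).
\end{equation}

\emph{Step 3: $K$ is an ideal of $\HH_0$.} Let $j\in J_\alpha$ and $\beta\ne\alpha$. The matrix $A_j\times C_\beta=-\sum_{k\in J_\beta}A_k\times A_j$ lies in both $T_\alpha$ and $T_\beta$, and so in $K$. Since $\sum_\beta C_\beta=E$, the matrix $A_j\times C_\alpha$ lies in $K$ as well. Hence $A_j\times K\subset K$ for every $j$, and in particular $K\times K\subset K$.

Let $Q$ be the orthogonal complement of $K$ in $\HH_0$. By (\ref{inv}), $A_j\times Q\subset Q$ for every $j$. For $X\in Q$ put $z_\alpha=C_\alpha\times X$. Then
\[
z_\alpha\in T_\alpha\cap Q,\qquad\sum_\alpha z_\alpha=E\times X=0 .
\]
By (\ref{key}), $\sum_\alpha\gamma_\alpha z_\alpha\in K\cap Q=0$. So the same reasoning applies to the matrices $\gamma_\alpha z_\alpha$, and by induction
\[
\sum_\alpha\gamma_\alpha^{\nu}z_\alpha=0,\qquad\nu=0,1,2,\dots
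\]
The $\gamma_\alpha$ are distinct, so this Vandermonde system forces every $z_\alpha$ to vanish. Thus $C_\alpha\times Q=0$ for all $\alpha$, and $K\times Q=0$. Together with $K\times K\subset K$ this gives $K\times\HH_0\subset K$.

\emph{Step 4: $K\ne0$.} Suppose that $K=0$, and take $j\in J_1$ and $k\in J_2$. By (\ref{cap}), the spaces $A_j\times\HH$ and $A_k\times\HH$ meet only in zero. Hence the commutants of $A_j$ and $A_k$ together span $\HH$, and the product $G_jG_k$ of their stabilizers in $U(d)$ contains a neighbourhood of $E$. The real-analytic function
\[
u\mapsto\Tr(A_j\,uA_ku^\dagger)
\]
is constant on $G_jG_k$, and therefore on the connected group $U(d)$. But neither matrix is scalar. Pairing their eigenvalues in the same order thus gives a strictly larger value than pairing them in opposite orders, which is a contradiction.

Since $\HH_0$ is simple, Steps 3 and 4 give $K=\HH_0$. The span of $(A_j)_{j\in J}$ then contains $\HH_0$ and a matrix of nonzero trace, so its dimension is $d^2$. This is impossible for a dependent family of at most $d^2$ matrices. \qed

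\head{Proof of Theorem 1.} A basis of $\HH$ is irreducible, so (\ref{horn}) is necessary by the Lemma. If some $U_j=E/d$, then (\ref{norm}) gives the nontrivial relation $(\eta_j-d)U_j+\sum_{k\ne j}\eta_kU_k=0$. Conversely, the Lemma shows that $M\neq\emptyset$, and Theorem 2 with $n=d^2$ gives both remaining assertions. \qed

The proof also gives a construction. \emph{Under the conditions of Theorem 1, for almost every choice of the flags, minimizing (\ref{Phi}) yields a non-redundant dequantizer (\ref{constr}).} To see this, take $N$ to be exactly the set of dependent tuples, which is unitarily invariant. Let $SL(d,\mathbb C)$ act on each $O_j$ through the flags in (\ref{AF}). If (\ref{constr}) is dependent, the tuple $(A_j(F^j))$ belongs to $g^{-1}N$. By the polar decomposition it belongs to $hN$ for a positive matrix $h$ of determinant one. The union of these sets $hN$ is semialgebraic, of dimension at most $d^2-1+\dim N<\sum_j\dim O_j$, so it has measure zero.

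The quantizer is now
\[
D_j=\sum_k(G^{-1})_{jk}U_k,\qquad G_{jk}=\Tr(U_jU_k).
\]
From (\ref{dual}) and (\ref{norm}) we get $\Tr D_j=\eta_j$ and $\sum_jD_j=E$. Each $D_j$ has eigenvalues of both signs, as is true for the dual basis of any MIC \cite[Theorem 2]{DFS}.

\section{Polygon inequalities and examples of dequantizers}\label{s4}

In this section $n=d^2$. Define the \emph{length} of the component $U_j$ by
\[
t_j=1-d\lambda_{jd}\in[0,1].
\]
It is the least $t$ for which $U_j=(1-t)E/d+t\sigma$ with a density matrix $\sigma$. For spin $1/2$ it is the length of the Bloch vector. Theorem 1 excludes $t_j=0$. Put $\ell_j=\eta_jt_j$ and $L=\sum_j\ell_j$, and number the components so that $\ell_1\ge\dots\ge\ell_n>0$. For $d>2$ a length no longer fixes the spectrum, and the quadrilateral condition splits into two.

\head{Theorem 3.} {\it Fix the weights and the lengths.

(a) Every list of spectra with these lengths belongs to a normalized non-redundant dequantizer if and only if
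\begin{equation}\label{all}
d\,(\ell_1+\dots+\ell_{d-1})<L .
\end{equation}

(b) At least one such list does if and only if
\begin{equation}\label{some}
d\,\ell_1<(d-1)L .
\end{equation}}

For $d=2$ both conditions read $\ell_1<\ell_2+\ell_3+\ell_4$, which is the condition for a non-planar quadrilateral with these sides.

\head{Proof of (a).} Assume (\ref{all}), and let $\mathbf I$ be admissible. Put $q_j=d-r+1-\min I_j$. This is the first of the nonnegative terms in $\mathrm{cd}(I_j)$. By (\ref{codim}),
\begin{equation}\label{q}
0\le q_j\le d-r,\qquad\sum_jq_j\le r(d-r),
\end{equation}
and hence $\sum_j\ell_jq_j\le(d-r)(\ell_1+\dots+\ell_r)$.

If $p_k(I_j)>0$, then $p_k(I_j)\le k+1-\min I_j$. So in all cases
\[
\frac{p_k(I_j)}k\le\frac{d-\min I_j}{d-1}=\frac{r-1+q_j}{d-1},\qquad1\le k\le d-1 .
\]
Since $\sum_kk\,m_{jk}=\ell_j$, formula (\ref{Delta}) yields
\[
\Delta(\mathbf I)\ge\frac{rL}d-\sum_j\ell_j\frac{r-1+q_j}{d-1}
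\ge\frac{d-r}{d-1}\Big(\frac Ld-\ell_1-\dots-\ell_r\Big)>0 ,
\]
and Theorem 1 applies.

For the converse, take the spectra of the states
\begin{equation}\label{worst}
U_j=(1-t_j)\frac Ed+t_jP_j\quad(j<d),\qquad
U_j=(1-t_j)\frac Ed+t_j\frac{E-P_j}{d-1}\quad(j\ge d),
\end{equation}
where the $P_j$ are rank-one projectors. Suppose that such states satisfy (\ref{norm}). Choose a unit vector $v$ annihilated by $P_1,\dots,P_{d-1}$. The expectation of (\ref{norm}) in $v$ gives
\[
L-d(\ell_1+\dots+\ell_{d-1})=d\sum_{j\ge d}\ell_j\langle v|P_j|v\rangle\ge0 .
\]
In the case of equality every $P_j$ annihilates $v$, and the family is reducible. So non-redundancy requires (\ref{all}). \qed

\head{Proof of (b).} Put $B_j=\eta_j(U_j-E/d)$. These matrices are traceless and sum to zero. The least eigenvalue of $B_j$ is $-\ell_j/d$, so its greatest is at most $(d-1)\ell_j/d$. Taking expectations in a lowest eigenvector of $B_1$ gives $\ell_1\le(d-1)(L-\ell_1)$. Equality would make this vector an eigenvector of all $B_j$. Hence (\ref{some}) is necessary.

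For $d=2$ sufficiency follows from (a). Let $d\ge3$ and assume (\ref{some}). By Theorem 2 it is enough to find an irreducible tuple in the linear space
\[
Z=\Big\{B\in\HH_0^n:\ \sum_jB_j=0\Big\}
\]
whose members have least eigenvalues $-\ell_j/d$.

First choose a set $J$ for which $\tau=\sum_{j\in J}\ell_j$ satisfies $L/d<\tau<(d-1)L/d$. If $\ell_1>L/d$, take $J=\{1\}$. Otherwise start from $\{1\}$ and add $n,n-1,\dots$ until the sum first exceeds $L/d$. Then $\tau\le2L/d$. Equality would force $\ell_1=\ell_n=L/d$, which is impossible because $n>d$. So $\tau<2L/d\le(d-1)L/d$.

Put $\kappa=(L-\tau)/\tau$ and $y=(1-\kappa)/(d-2)$. Then $1/(d-1)<\kappa<d-1$, and therefore $-1<y<\kappa$. Define
\[
R=\frac1d\,\mathrm{diag}(\kappa,y,\dots,y,-1),\qquad
B_j=\ell_jR\quad(j\in J),\qquad B_j=-\ell_jR/\kappa\quad(j\notin J).
\]
This tuple lies in $Z$ and has the required least eigenvalues, all of them simple. The lowest eigenvector $v_j$ is the last basis vector for $j\in J$, and the first one for $j\notin J$.

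Near this tuple, the map $Z\to\mathbb R^n$ that lists the least eigenvalues is smooth, with differential $x\mapsto(\langle v_j|x_j|v_j\rangle)_j$. If $\theta\in\mathbb R^n$ is orthogonal to the image, then $\theta_j(|v_j\rangle\langle v_j|-E/d)$ does not depend on $j$. The two matrices that occur in the parentheses are linearly independent for $d\ge3$, so $\theta=0$. The level set is therefore locally a manifold of codimension $n$ in $Z$.

On the other hand, the tuples in $Z$ that leave a given $r$-dimensional subspace invariant have real codimension $2r(d-r)(n-1)$. The subspace depends on $2r(d-r)$ real parameters. So the reducible tuples have codimension at least $2(d-1)(n-2)>n$, and the level set contains an irreducible tuple. \qed

\head{Example 1. Pure states.} For $\lambda_j=(1,0,\dots,0)$, the left side of (\ref{horn}) is the sum of the $\eta_j$ with $1\in I_j$. By (\ref{q}) it has at most $r$ terms. The admissible tuples with $r=1$, one set $\{1\}$ and all other sets $\{d\}$ give $\eta_j<1$. Thus the dequantizer exists exactly when all $\eta_j<1$. This case is also accessible by the scaling argument mentioned in the Introduction.

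\head{Example 2. Mixed states.} Let the weights be equal. \emph{Any $d^2$ density matrices whose least eigenvalues are less than $1/(d^2-d+1)$ can be rotated, each by its own unitary matrix, into a normalized non-redundant dequantizer.} Indeed, every $t_j$ then exceeds $(d-1)^2/(d^2-d+1)$, so
\[
t_d+\dots+t_n>(d-1)^2\ge(d-1)(t_1+\dots+t_{d-1}),
\]
which is (\ref{all}). In particular, the ranks between $1$ and $d-1$ and the nonzero eigenvalues can be prescribed freely and separately for each component. The constant is best possible. Take (\ref{worst}) with $t_j=1$ for $j<d$ and $t_j=(d-1)^2/(d^2-d+1)$ for $j\ge d$; then (\ref{all}) becomes an equality.

\head{Example 3. Spin 1.} This is the first spin not covered in \cite{Kor}. Take equal weights, two pure components, and seven components with spectrum
\[
\Big(\frac{1-\varepsilon}2,\ \frac{1-\varepsilon}2,\ \varepsilon\Big),\qquad0\le\varepsilon<\frac13 .
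\]
These spectra have the form (\ref{worst}), so a normalized non-redundant dequantizer exists exactly for $\varepsilon<1/7$. By (\ref{tan}), such dequantizers then form a manifold of dimension $9\cdot4-8=28$. For $1/7\le\varepsilon<1/3$ the same lengths still occur by (\ref{some}), but with other spectra.

\section{Generalization to any number of components}\label{s5}

The Lemma and Theorem 2 hold for every $n$. Suppose that $n>d^2$, that no spectrum is uniform and that (\ref{horn}) holds. Then for almost every dequantizer in $M$, the state can be recovered from \emph{any} $d^2$ components of its portrait.

Uniform spectra are easily included. The non-uniform components of a normalized dequantizer, if there are any, have a weighted sum that is a positive multiple of $E$. They therefore span the same space as the whole family. Applying Theorem 2 to them with rescaled weights gives the following statement.

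\head{Corollary.} {\it For any $n$, a normalized dequantizer with weights $\eta_j$ and spectra $\lambda_j$ whose portrait determines the state exists if and only if (\ref{horn}) holds and at least $d^2$ of the spectra are non-uniform.}

\medskip
The argument of Section \ref{s3} also applies to closed polygons in other Lie algebras.

\head{Theorem 4.} {\it Let $O_1,\dots,O_n$ be nonzero adjoint orbits in a compact simple Lie algebra $\mathfrak g$. Let $M$ be the manifold of tuples $A_j\in O_j$ with zero sum and zero common centralizer in $\mathfrak g$. On an open dense subset of $M$, any $\min(n-1,\dim\mathfrak g)$ of the $A_j$ are linearly independent.}

\head{Proof.} Repeat the proof of Theorem 2 with $\HH=\HH_0=\mathfrak g$, with $E$ replaced by $0$, with an invariant scalar product, and with $|J|\le\min(n-1,\dim\mathfrak g)$. In Step 1 the vector $c$ has a zero entry and a nonzero entry, so again $b\ge2$. Steps 2 and 3 are unchanged. In Step 4, the function $u\mapsto\langle A_j,\mathrm{Ad}_uA_k\rangle$ on the adjoint group has mean zero. If it were constant, $A_j$ would be orthogonal to $O_k$, which spans $\mathfrak g$. Hence $K=\mathfrak g$, and this contradicts $\dim K\le|J|-1$. \qed

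\section{Conclusion}\label{s6}

We have found all spectra of normalized non-redundant dequantizers, for every spin and arbitrary weights. They are the non-uniform spectra that satisfy the strict Horn--Klyachko inequalities. Whenever they do, almost every choice of $(2s+1)^2$ flags leads to such a dequantizer by minimization of (\ref{Phi}). The lengths of the components obey the sharp inequalities (\ref{all}) and (\ref{some}), which coincide for spin $1/2$.

The construction is not in closed form, and it gives no bound on the norm of the quantizer. Finding the best-conditioned dequantizer with given spectra is a natural next problem.

\begin{thebibliography}{99}\small
\bibitem{DM} V. V. Dodonov and V. I. Man'ko, Phys. Lett. A {\bf 229}, 335 (1997).
\bibitem{AW} J.-P. Amiet and S. Weigert, J. Phys. A {\bf 32}, L269 (1999).
\bibitem{Kor} Ya. A. Korennoy, Normalized non-redundant vector tomographic portraits of spin states, arXiv:1805.03987.
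\bibitem{CFS} C. M. Caves, C. A. Fuchs and R. Schack, J. Math. Phys. {\bf 43}, 4537 (2002).
\bibitem{Wei} S. Weigert, Simple minimal informationally complete measurements for qudits, arXiv:quant-ph/0508003.
\bibitem{DPS} G. M. D'Ariano, P. Perinotti and M. F. Sacchi, Informationally complete measurements and groups representation, arXiv:quant-ph/0310013.
\bibitem{ZW} X. Zhu and Y. Wang, Uniformly stable minimal Weyl--Heisenberg measurements approaching the SIC benchmark, arXiv:2608.11850.
\bibitem{App} D. M. Appleby, Opt. Spectrosc. {\bf 103}, 416 (2007).
\bibitem{KG} A. Kalev and G. Gour, Construction of all general symmetric informationally complete measurements, arXiv:1305.6545.
\bibitem{RW} D. Radchenko and C. Wheeler, Real quadratic fields and finite quantum dilogarithms I, arXiv:2609.21892.
\bibitem{AFK} M. Appleby, S. T. Flammia and G. S. Kopp, The twisted convolution identity and ghost $r$-SICs from finite quantum dilogarithms, arXiv:2609.39192.
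\bibitem{LO} I. Van Loo and F. Oggier, Real fiducial vectors only exist in dimensions $d\equiv3\pmod4$, arXiv:2610.13168.
\bibitem{DFS} J. B. DeBrota, C. A. Fuchs and B. C. Stacey, The varieties of minimal tomographically complete measurements, arXiv:1812.08762.
\bibitem{BSS} P. Bereza, W. S\l omczy\'nski and A. Szymusiak, From minimal informationally complete measurements to orthocentric simplices and back again, arXiv:2608.00809.
\bibitem{Kly} A. A. Klyachko, Selecta Math. (N.S.) {\bf 4}, 419 (1998).
\bibitem{KT} A. Knutson and T. Tao, J. Amer. Math. Soc. {\bf 12}, 1055 (1999).
\bibitem{Ful} W. Fulton, Bull. Amer. Math. Soc. {\bf 37}, 209 (2000).
\bibitem{NS} T. Needham and C. Shonkwiler, Fusion frame homotopy and tightening fusion frames by gradient descent, arXiv:2208.11045.
\bibitem{CPT} P. G. Casazza, E. Pinkham and B. Tuomanen, Riesz outer product Hilbert space frames, arXiv:1410.7755.
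\bibitem{Bar} F. Barthe, Invent. Math. {\bf 134}, 335 (1998).
\bibitem{For} J. Forster, J. Comput. System Sci. {\bf 65}, 612 (2002).
\bibitem{KN} G. Kempf and L. Ness, The length of vectors in representation spaces, Lecture Notes in Math. {\bf 732}, 233 (1979).
\bibitem{KM} M. Kapovich and J. J. Millson, J. Differential Geom. {\bf 44}, 479 (1996).
\end{thebibliography}

\end{document}
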